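# Break-down criterion for hyperbolic conservation laws under partial control of the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which derivatives must be controlled in order to continue a smooth solution of a symmetrizable system of conservation laws. We prove that a family of derivatives can replace the full gradient in Majda's criterion, provided that it vanishes on no characteristic mode and on no nonconstant bounded ancient solution. Neither proviso can be dropped. For variational quasilinear wave equations, it follows that a solution whose first derivatives stay in a compact set of admissible states can be continued whenever
$$\int_0^T\|\partial_t^2u(t)\|_{L^\infty}\,dt<+\infty,$$
if $u$ is scalar or the space dimension is at most two. In every dimension $d\ge3$ we construct a system with a solution that blows up while its acceleration tends to zero uniformly.

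## 1. Introduction

### 1.1. Presentation of the problem

We consider the system
$$\partial_tU+\partial_af^a(U)=h(U),\qquad M^a\partial_aU=0\qquad\text{in }[0,T)\times\mathbf R^d. \tag{1.1}$$
The unknown takes values in an open set $\mathcal U\subset\mathbf R^n$, the maps $f^a,h$ are smooth, and the $M^a$ are constant matrices, possibly zero. Repeated indices $a,b,c$ are summed from $1$ to $d$. We write $\nabla$ for the spatial gradient and $\|\cdot\|$ for the norm of $L^\infty(\mathbf R^d)$.

The system is assumed to be symmetrizable modulo its constraints. This means that there are smooth matrices $Z(U)$ and $\Sigma(U)=\Sigma(U)^T>0$ such that all $\Sigma\widetilde A^a$ are symmetric, where $\widetilde A^a=Df^a+ZM^a$, and that smooth solutions of
$$\partial_tU+\widetilde A^a(U)\partial_aU=h(U) \tag{1.2}$$
propagate the constraints. Systems with a strictly convex entropy satisfy this with $Z=0$, $M^a=0$.

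A *smooth solution on $[0,T)$* is one that is bounded, together with all its derivatives, on $[0,T']\times\mathbf R^d$ for each $T'<T$. This covers both periodic and decaying solutions. We always take $T<\infty$.

The quantity that we monitor is an *observable*
$$\mathcal O[U]=\partial_tg^0(U)+\partial_ag^a(U), \tag{1.3}$$
where $g^0,\dots,g^d$ are smooth vector-valued maps. Examples are the vorticity of a fluid, the curl of an electric field, and the acceleration of an elastic medium.

**Definition 1.1.** A *mode* at a state $\bar U$ is a real triple $(\tau,\xi,r)$ with $\xi\ne0$, $r\neq0$ and
$$\big(\tau+\xi_aDf^a(\bar U)\big)r=0,\qquad \xi_aM^ar=0 .$$
It is *visible* if $\big(\tau Dg^0(\bar U)+\xi_aDg^a(\bar U)\big)r\ne0$.

A *bubble* in a compact set $K\subset\mathcal U$ is a nonconstant $C^1$ map $V:(-\infty,0]\times\mathbf R^d\to K$, with bounded first derivatives, such that
$$\partial_tV+\partial_af^a(V)=0,\qquad M^a\partial_aV=0,\qquad \mathcal O[V]=0. \tag{1.4}$$

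Our main example is the variational wave system for $u:[0,T)\times\mathbf R^d\to\mathbf R^N$,
$$\partial_t\big(L_p(\partial_tu,\nabla u)\big)+\partial_a\big(L_{q_a}(\partial_tu,\nabla u)\big)=0. \tag{1.5}$$
Here $L(p,q)$ is smooth on an open set $\mathcal V\subset\mathbf R^N\times\mathbf R^{N\times d}$ whose sections $\{q=\text{const}\}$ are convex, and
$$L_{pp}>0,\qquad L_{qq}<0\qquad\text{on }\mathcal V. \tag{1.6}$$
A solution of (1.5) is called smooth if $(\partial_tu,\nabla u)$ is smooth in the above sense. This class contains $\partial_t^2u=\operatorname{div}DW(\nabla u)$ with $D^2W>0$, subsonic potential flow of a polytropic gas, and time-like minimal graphs with $|\partial_tu|<1$.

### 1.2. Main result

The general continuation principle for (1.1) goes back to Kato [13] and Majda [15, Chapter 2].

**Theorem 1.2** ([13, 15]). *A smooth solution on $[0,T)$ with values in a compact subset of $\mathcal U$ can be extended beyond $T$ if $\int_0^T\|\nabla U(t)\|\,dt<+\infty$.*

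For particular equations, part of the gradient is known to be enough. Beale, Kato and Majda [4] showed that the vorticity controls incompressible Euler flow. Caflisch, Klapper and Steele [5] showed that the vorticity and the current control incompressible magnetohydrodynamics. For compressible Euler flow, Chemin [6] replaced the velocity gradient by its divergence and curl, while keeping the gradients of the thermodynamic variables; see also [2]. These results recover the missing derivatives from an elliptic system at a fixed time.

Klainerman and Rodnianski [14] found a criterion of a different kind for the Einstein vacuum equations in constant mean curvature gauge, later improved by Q. Wang [20]. It involves only the deformation tensor of the unit normal, and they stress that the other derivatives cannot be recovered by elliptic estimates alone. Their proof relies on the geometry of null cones.

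For quasilinear Maxwell equations, the known criterion uses the full Lipschitz norm [18]. For general quasilinear wave equations, the classical criterion uses all second derivatives. For time-like minimal surfaces, Ai, Ifrim and Tataru [1] used the null structure to lower the requirement to $\partial u\in L^2_tB^{1/2}_{\infty,2}$, which still involves every component of $\partial u$.

These results lead to the following question: *for a general system (1.1), which observables can replace $\nabla U$ in Theorem 1.2?* To our knowledge it has been open even for a scalar equation (1.5) and the observable $\partial_t^2u$. We give the following answer.

**Theorem 1.3.** *Let $U$ be a smooth solution of (1.1) on $[0,T)$ with values in a compact set $K\subset\mathcal U$. Assume that all modes at all states of $K$ are visible, and that*
$$\int_0^T\|\mathcal O[U](t)\|\,dt<+\infty. \tag{1.7}$$
*Then either $U$ can be extended beyond $T$, or there are $t_\nu\to T$, $x_\nu\in\mathbf R^d$ and $r_\nu\to0$ such that*
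$$U(t_\nu+r_\nu t,\,x_\nu+r_\nu x)\longrightarrow V\qquad\text{in }L^1_{\rm loc}\big((-\infty,0]\times\mathbf R^d\big),$$
*where $V$ is a bubble in $K$.*

*In particular, $U$ can be extended if $K$ contains no bubble. It can also be extended if the functions $U(t,\cdot)$, $t<T$, have a common modulus of continuity.*

The choice $\mathcal O[U]=\nabla U$ gives back Theorem 1.2. Proposition 5.1 shows that the conclusion fails as soon as one genuinely nonlinear mode is invisible. Part (b) of the next theorem shows that bubbles do cause break-down.

**Theorem 1.4.** *Consider (1.5) under the assumption (1.6).*

*(a) Let $N=1$ or $d\le2$. Let $u$ be a smooth solution on $[0,T)$ such that $(\partial_tu,\nabla u)$ stays in a compact subset of $\mathcal V$ and*
$$\int_0^T\|\partial_t^2u(t)\|\,dt<+\infty .$$
*Then $u$ can be extended beyond $T$.*

*(b) Let $d\ge3$ and $N=d(d+1)+2$. There are a Lagrangian satisfying (1.6) and a smooth solution on $[-1,0)$, with $(\partial_tu,\nabla u)$ in a compact subset of $\mathcal V$, such that*
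$$\|\partial_t^2u(t)\|\le C|t|,\qquad \|\nabla^2u(t)\|\ge c|t|^{-3}.$$

This is the same division as in Hilbert's nineteenth problem, where regularity holds for scalar problems and in the plane, and fails for systems in higher dimensions [16, 19].

**Corollary 1.5.** *A smooth solution with values in a compact set $K$ of states can be extended beyond $T$ in each of the following cases.*

*(i) The system (1.1) has no mode with $\tau=0$ at any state of $K$, and $\partial_tU\in L^1(0,T;L^\infty)$.*

*(ii) The system is the quasilinear Maxwell system (7.1), and $\operatorname{curl}\mathbf E\in L^1(0,T;L^\infty)$.*

*(iii) The system is compressible ideal magnetohydrodynamics (7.2), and $\operatorname{div}v$, $\operatorname{curl}v$, $\operatorname{curl}\mathbf B$ and the entropy gradient belong to $L^1(0,T;L^\infty)$.*

**Remark 1.6.** Several ingredients are borrowed. Visibility is the observability condition of Hautus [12], which Shizuta and Kawashima [17] use for a different purpose, the decay of partially dissipative systems. Time-integrated dyadic norms are due to Chemin and Lerner [7], and we close the estimates by the logarithmic argument of [4], in the form used in [8]. The link between regularity and Liouville theorems is classical for elliptic systems [9]. The use of a null Lagrangian in Section 6.2 follows Šverák and Yan [19]. Blow-up by concentration of a stationary solution was constructed for time-like minimal hypersurfaces by Bahouri, Marachli and Perelman [3].

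**Remark 1.7.** We do not decide what happens when all invisible modes are linearly degenerate. Also, the solution in Theorem 1.4(b) does not decay at infinity, and its Lagrangian couples $p$ with $q$. We do not know whether part (a) can fail for $L=\frac12|p|^2-W(q)$.

## 2. Preliminaries

Unless stated otherwise, constants depend only on the system, the observable and $K$.

### 2.1. Dyadic blocks

Fix $\zeta\in C_c^\infty(\{|\xi|<2\})$ with $\zeta=1$ for $|\xi|\le1$. For $j\in\mathbf Z$, let $S_j=\zeta(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. For a $K$-valued function $U$ that is uniformly continuous in $x$, put
$$\epsilon_j(t)=\|\Delta_jU(t)\|,\qquad \omega_j(t)=\sup_{|y|\le2^{-j}}\|U(t,\cdot+y)-U(t)\| .$$
The kernel of $\Delta_j$ has mean zero, and $U=S_{J-1}U+\sum_{k\ge J}\Delta_kU$. With Bernstein's inequality, this gives for $j\ge J$
$$\epsilon_j\le C\omega_j,\qquad \omega_j\le C2^{J-j}+C\sum_{k\ge J}\min(1,2^{k-j})\,\epsilon_k. \tag{2.1}$$

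### 2.2. The energy estimate

Let $\|U\|_{H^m_{ul}}=\sup_y\|U\|_{H^m(B_2(y))}$. For an integer $m>\frac d2+1$, this norm controls the $C^{1,1/4}$ norm, so that
$$\|\nabla U-S_j\nabla U\|\le C2^{-j/4}\|U\|_{H^m_{ul}}\qquad(j\ge0). \tag{2.2}$$

**Lemma 2.1.** *Let $U$ be a smooth $K$-valued solution and $m>\frac d2+1$ an integer. For $0\le t_0\le t<T$,*
$$e+\|U(t)\|_{H^m_{ul}}\le C_m\big(e+\|U(t_0)\|_{H^m_{ul}}\big)\exp\Big(C_m\int_{t_0}^t(1+\|\nabla U\|)\,ds\Big).$$

**Proof.** Apply $\partial_x^\alpha$ to (1.2), with $1\le|\alpha|\le m$. By the Moser inequalities on a ball, the commutator and the source are bounded in $L^2(B_2(y))$ by $C(1+\|\nabla U\|)(1+\|U\|_{H^m_{ul}})$.

Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Multiply the equation by $\chi^2(x-y)\Sigma(U)\partial_x^\alpha U$, integrate, and use $|\partial_tU|\le C(1+|\nabla U|)$. After taking the supremum in $y$, the function $Y=e+\|U\|_{H^m_{ul}}$ satisfies
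$$Y(t)^2\le CY(t_0)^2+C\int_{t_0}^t(1+\|\nabla U\|)Y^2\,ds .$$
Gronwall's lemma concludes. $\square$

Theorem 1.2, in our class of solutions, follows from this lemma and Kato's local existence theorem in $H^m_{ul}$ [13].

### 2.3. Liouville theorems

**Lemma 2.2.** *Let $w\in C^1(\mathbf R^d;\mathbf R^N)$ be a bounded weak solution of $\operatorname{div}(\mathcal A(x)\nabla w)=0$, where $\mathcal A$ is bounded and uniformly positive definite on $\mathbf R^{N\times d}$. If $N=1$ or $d\le2$, then $w$ is constant.*

**Proof.** For $N=1$, the De Giorgi–Nash estimate [10, Theorem 8.22] gives $\operatorname{osc}_{B_r}w\le C(r/R)^\gamma\|w\|$ for some $\gamma>0$. Let $R\to\infty$.

For $d\le2$, testing with $\chi^2w$ gives $\int\chi^2|\nabla w|^2\le C\|w\|^2\int|\nabla\chi|^2$. Logarithmic cut-offs equal to $1$ on a given ball make the right side arbitrarily small. $\square$

## 3. The linear estimate

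In Sections 3 and 4, and in the proof of Theorem 1.3, all modes at states of $K$ are assumed visible. We add the constraints $M^a\partial_aU$ to the components of $\mathcal O[U]$. This does not change its size on solutions.

Fix $\bar U\in K$, and put $A^a=Df^a(\bar U)$, $B^0=Dg^0(\bar U)$, $B^a=Dg^a(\bar U)$. The next estimate recovers a dyadic block from the recent history of the observable.

**Proposition 3.1.** *Let $w,F,O,R^a,Q^0,Q^a$ be bounded continuous functions on $[-1,0]\times\mathbf R^d$ such that, in the sense of distributions,*
$$\partial_tw+A^a\partial_aw=F+\partial_aR^a,\qquad \partial_t(B^0w+Q^0)+\partial_a(B^aw+Q^a)=O. \tag{3.1}$$
*Then, with $C$ independent of $\bar U\in K$,*
$$|\Delta_0w(0,0)|\le C\int_{-1}^0\big(\|F\|+\|O\|\big)\,dt+C\int_{-1}^0\!\int_{\mathbf R^d}\frac{(|R|+|Q|)(t,y)}{(1+|y|)^{d+3}}\,dy\,dt .$$

For $\xi\ne0$, write $A=\xi_aA^a$ and $E=\xi_aB^a-B^0A$. Fix a nonzero function $0\le\chi\in C_c^\infty((0,1))$.

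**Lemma 3.2.** *The Hermitian matrix*
$$G(\bar U,\xi)=\int_0^1\chi(\sigma)\,e^{-i\sigma A^T}E^TE\,e^{i\sigma A}\,d\sigma$$
*is positive definite.*

**Proof.** If $r^*Gr=0$, then $Ee^{i\sigma A}r=0$ on an interval, so $EA^kr=0$ for all $k\ge0$. The vectors with this last property form an $A$-invariant subspace of $\ker E$. Suppose that it is nontrivial. It then contains an eigenvector $r$, say $Ar=-\tau r$.

The constraint rows of $Er=0$ give $\xi_aM^ar=0$. Hence $r$ is also an eigenvector of the symmetrizable matrix $\xi_a\widetilde A^a$, with the same eigenvalue, and $\tau$ is real. Replacing $r$ by its real or imaginary part, we obtain a mode with $(\tau B^0+\xi_aB^a)r=Er=0$. This contradicts visibility. $\square$

**Proof of Proposition 3.1.** Define $P(\sigma,\xi)=\chi(\sigma)G^{-1}e^{-i\sigma A^T}E^T$, so that
$$\int_0^1P(\sigma,\xi)\,E\,e^{i\sigma A}\,d\sigma=I. \tag{3.2}$$
By Lemma 3.2 and compactness, all derivatives of $P$ in $(\sigma,\xi)$ are bounded for $\frac12\le|\xi|\le2$, uniformly in $\bar U\in K$.

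We take the Fourier transform in $x$. Each identity below is understood to be multiplied by the symbol of $\Delta_0$, so it is an identity between convolutions of bounded functions with Schwartz kernels. With $\Phi=F+\partial_aR^a$, the equations (3.1) give
$$\widehat w(-\sigma)=e^{i\sigma A}\widehat w(0)-\int_{-\sigma}^0e^{i(\sigma+t)A}\widehat\Phi(t)\,dt, \tag{3.3}$$
$$iE\widehat w=\widehat O-B^0\widehat\Phi-\partial_t\widehat Q^0-i\xi_a\widehat Q^a. \tag{3.4}$$
From (3.2) and (3.3),
$$\widehat w(0)=\int_0^1PE\,\widehat w(-\sigma)\,d\sigma+\int_0^1\!\int_{-\sigma}^0PE\,e^{i(\sigma+t)A}\widehat\Phi(t)\,dt\,d\sigma .$$
Insert (3.4) in the first integral and integrate the term $\partial_t\widehat Q^0$ by parts. There are no boundary terms, since $\chi$ has compact support in $(0,1)$.

Thus $\Delta_0w(0)$ is an integral over $t\in[-1,0]$ of Fourier multipliers applied to $F(t),O(t),R(t),Q(t)$. These multipliers are supported in $\frac12\le|\xi|\le2$ and have uniformly bounded $\xi$-derivatives. Their kernels are therefore bounded by $C(1+|y|)^{-d-3}$, which proves the estimate. $\square$

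## 4. Dyadic estimates for the nonlinear system

Let $U$ be as in Theorem 1.3. Set
$$M_0=1+\sup_K|h|+\sup_{0\le t\le T/2}\|\nabla U(t)\|,\qquad \phi(t)=M_0+\|\mathcal O[U](t)\| .$$
For $t<0$ we set $\phi=M_0$ and $\epsilon_j=\omega_j=0$. Define
$$\delta_J=\sup_{t<T}\int_{-\infty}^te^{-2^J(t-s)}\phi(s)\,ds .$$
By (1.7) and the absolute continuity of the integral,
$$\delta_J>0,\qquad \delta_J\to0\quad\text{as }J\to\infty. \tag{4.1}$$
Fix $J_0$ with $2^{-J_0}\le\min(1,T/2)$.

**Proposition 4.1.** *There are $\eta>0$ and $C_*$, depending only on the system, the observable and $K$, with the following property. Let $J\ge J_0$ and $t_*<T$, and suppose that*
$$\epsilon_j(t)\le\eta\qquad\text{for all }j\ge J,\ t\le t_*. \tag{4.2}$$
*Then, for all $j\ge J$ and $t\le t_*$,*
$$\epsilon_j(t)+2^j\int_{-\infty}^te^{-2^J(t-s)}\epsilon_j(s)\,ds\le C_*\big(\delta_J+2^{(J-j)/4}\big). \tag{4.3}$$

The proof rests on an inequality that requires no smallness. We state it for weak solutions, because it will also be applied to a limit.

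**Lemma 4.2.** *Let $j\ge0$ and $I=[t-2^{-j},t]$. Let $U:I\times\mathbf R^d\to K$ be uniformly continuous, and suppose that*
$$\partial_tU+\partial_af^a(U)=F,\qquad \mathcal O[U]=O$$
*in the sense of distributions, where $F,O$ are bounded and continuous and $|F|\le\sup_K|h|$. Then*
$$\epsilon_j(t)\le C\int_I\big(\|F\|+\|O\|+2^j\omega_j^2\big)\,ds. \tag{4.4}$$

**Proof.** Fix $x$. Choose $s_0\in I$ with $\omega_j(s_0)^2\le2^j\int_I\omega_j^2$, and let $\bar U=U(s_0,x)\in K$.

Let $\rho_j$ be a standard mollifier supported in $|y|\le2^{-j}$. The maps $f^a$ are Lipschitz on $K$, and $\nabla\rho_j$ has mean zero. Hence
$$|U-\rho_j*U|\le\omega_j,\qquad|\partial_t(\rho_j*U)|\le C2^j\omega_j+\|F\| .$$
It follows that, for $s\in I$ and $y\in\mathbf R^d$,
$$|U(s,x+2^{-j}y)-\bar U|\le(2+|y|)\,\omega_j(s)+\omega_j(s_0)+\int_I\big(C2^j\omega_j+\|F\|\big).$$
We square this and average in $s$. Since $\int_I\|F\|\le C$, we get
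$$2^j\int_I|U(s,x+2^{-j}y)-\bar U|^2\,ds\le C(1+|y|)^2\int_I\big(2^j\omega_j^2+\|F\|\big)\,ds. \tag{4.5}$$

Now put $w(\sigma,y)=U(t+2^{-j}\sigma,x+2^{-j}y)-\bar U$. It satisfies (3.1), where $F,O$ are rescaled and multiplied by $2^{-j}$, and $-R^a,Q^0,Q^a$ are the first-order Taylor remainders of $f^a,g^0,g^a$ at $\bar U$. Since $K$ is compact, $|R|+|Q|\le C|w|^2$. Finally, $\Delta_0w(0,0)=\Delta_jU(t,x)$, so (4.4) follows from Proposition 3.1 and (4.5). $\square$

**Proof of Proposition 4.1.** Let $\Psi_j=\phi+2^j\omega_j^2$. For $j\ge J_0$ and every $s<T$,
$$\epsilon_j(s)\le C\int_{s-2^{-j}}^s\Psi_j. \tag{4.6}$$
For $s\ge2^{-j}$ this is Lemma 4.2. For $s<2^{-j}$ it follows from $\epsilon_j(s)\le C2^{-j}M_0$.

Fix $t\le t_*$, and write
$$\langle\psi\rangle=\int_{-\infty}^te^{-2^J(t-s)}\psi(s)\,ds,\qquad\mu_j=2^j\langle\epsilon_j\rangle .$$
For $j\ge J$, the weight changes by at most a factor $e$ on an interval of length $2^{-j}$. So (4.6) and Fubini's theorem give
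$$\epsilon_j(t)+\mu_j\le C\langle\Psi_j\rangle\le C\delta_J+C2^j\langle\omega_j^2\rangle. \tag{4.7}$$

By (2.1) and the Cauchy–Schwarz inequality,
$$\omega_j^2\le C2^{2(J-j)}+C\sum_{k\ge J}2^{|k-j|/2}\min(1,2^{2(k-j)})\,\epsilon_k^2 .$$
We have $\langle1\rangle=2^{-J}$, and (4.2) gives $\langle\epsilon_k^2\rangle\le\eta2^{-k}\mu_k$. Therefore (4.7) becomes
$$\epsilon_j(t)+\mu_j\le C\delta_J+C2^{J-j}+C\eta\sum_{k\ge J}2^{-|k-j|/2}\mu_k. \tag{4.8}$$

Put $c_j=\delta_J+2^{(J-j)/4}$ and $X=\sup_{j\ge J}\mu_j/c_j$. This number is finite, because $\delta_J>0$ and $\nabla U$ is bounded up to time $t_*$. Since $c_k\le2^{|k-j|/4}c_j$, the inequality (4.8) yields
$$\epsilon_j(t)+\mu_j\le C'(1+\eta X)\,c_j .$$
Choose $\eta=1/(2C')$. Then $X\le2C'$, and (4.3) holds with $C_*=2C'$. $\square$

## 5. Proof of Theorem 1.3

Let $\eta$ be given by Proposition 4.1. We distinguish two cases, according to whether
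$$\text{there is }J_1\text{ such that }\epsilon_j(t)\le\eta\text{ for all }j\ge J_1\text{ and }t<T. \tag{5.1}$$
By (2.1), the condition (5.1) holds if the functions $U(t,\cdot)$ have a common modulus of continuity.

### 5.1. Continuation when (5.1) holds

Fix an integer $m>\frac d2+1$, and let $Y(t)=e+\sup_{0\le s\le t}\|U(s)\|_{H^m_{ul}}$. Take $J\ge\max(J_0,J_1)$ with $\delta_J\le1$, and let $t_0=T-2^{-J}$. For $t_0\le t<T$ and $j\ge J$, Proposition 4.1 gives
$$2^j\int_{t_0}^t\epsilon_j\,ds\le eC_*\big(\delta_J+2^{(J-j)/4}\big).$$
By Bernstein's inequality and (2.2), for $s\le t$ and $J'\ge J$,
$$\|\nabla U(s)\|\le C2^J+C\sum_{j=J}^{J'}2^j\epsilon_j(s)+C2^{-J'/4}Y(t).$$
We choose $J'=J+\lceil4\log_2Y(t)\rceil$ and integrate over $[t_0,t]$. This gives
$$\int_{t_0}^t\|\nabla U\|\,ds\le C_1+C_1\delta_J\log Y(t),$$
with $C_1$ independent of $J$. Lemma 2.1 then implies
$$Y(t)\le C\,Y(t_0)\,Y(t)^{C_1C_m\delta_J}.$$
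By (4.1), we can fix $J$ so that $C_1C_m\delta_J\le\frac12$. Then $Y$ is bounded on $[0,T)$, and so is $\|\nabla U\|$. Theorem 1.2 extends the solution.

### 5.2. Formation of a bubble when (5.1) fails

The function $e_\nu(t)=\sup_{j\ge\nu}\epsilon_j(t)$ is continuous on $[0,T)$. As $\nu\to\infty$, it tends to zero uniformly on compact subintervals. Since (5.1) fails, for large $\nu$ there is a first time $t_\nu$ at which $e_\nu(t_\nu)=\eta$, and $t_\nu\to T$.

The supremum defining $e_\nu(t_\nu)$ is attained at some $j_\nu\ge\nu$. Choose $x_\nu$ with $|\Delta_{j_\nu}U(t_\nu,x_\nu)|\ge\eta/2$, and set
$$r_\nu=2^{-j_\nu},\qquad U_\nu(t,x)=U(t_\nu+r_\nu t,\,x_\nu+r_\nu x).$$
The hypothesis (4.2) holds with $J=j_\nu$ and $t_*=t_\nu$. Hence, for $k\ge0$, fixed $R$ and large $\nu$,
$$\sup_{-R\le t\le0}\|\Delta_kU_\nu\|+e^{-R}2^k\int_{-R}^0\|\Delta_kU_\nu\|\,dt\le2C_*\big(\delta_{j_\nu}+2^{-k/4}\big). \tag{5.2}$$

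**Compactness.** By (5.2), $\int_{-R}^0\|U_\nu-S_kU_\nu\|\,dt\le C_R2^{-k}$. For fixed $k$, the functions $S_kU_\nu$ are bounded and, by the equation, uniformly Lipschitz in $(t,x)$. So, along a subsequence, $U_\nu$ converges in $L^1_{\rm loc}$ to a $K$-valued function $V$, and $S_kU_\nu\to S_kV$ locally uniformly for each $k\geq-1$. In the limit,
$$\sup_{t\le0}\|\Delta_kV(t)\|\le C2^{-k/4}\quad(k\ge0),\qquad|\Delta_0V(0,0)|\ge\eta/2. \tag{5.3}$$
The series $V=S_{-1}V+\sum_{k\ge0}\Delta_kV$ therefore converges uniformly. Thus $V$ is uniformly continuous, and it is not constant.

**The limit equations.** The source in the equation for $U_\nu$ is $r_\nu h(U_\nu)$, which tends to zero. Moreover, by (1.7),
$$\int_{-R}^0\|\mathcal O[U_\nu]\|\,dt=\int_{t_\nu-Rr_\nu}^{t_\nu}\|\mathcal O[U]\|\,dt\longrightarrow0 .$$
Hence $V$ satisfies (1.4) in the sense of distributions.

**Regularity.** Let $\epsilon_j,\omega_j$ now refer to $V$. Lemma 4.2 with $F=O=0$ gives $\sup_t\epsilon_j\le C\sup_t\omega_j^2$. By (2.1), a bound $\epsilon_j\le C2^{-\gamma j}$ with $0<\gamma<1$ therefore improves to $\epsilon_j\le C2^{-2\gamma j}$.

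Starting from (5.3), we apply this with $\gamma=\frac14,\frac12,\frac34$ in turn, and obtain $\epsilon_j\le C2^{-3j/2}$. So $\nabla V$ is bounded and continuous. By the equation, the same is true of $\partial_tV$. Thus $V$ is a bubble, and Theorem 1.3 is proved. $\square$

### 5.3. Visibility cannot be dropped

**Proposition 5.1.** *Let $h=0$. Suppose that $R(w)$ is a smooth curve of states such that $(-\lambda(w),\xi,R'(w))$ is a mode at $R(w)$ for small $w$. Assume that $\lambda'(0)\ne0$ and that the mode at $w=0$ is invisible. Then there is a smooth solution on some interval $[0,T)$, with values in any prescribed neighborhood of $R(0)$, which is uniformly continuous on $[0,T)\times\mathbf R^d$ and satisfies*
$$\|\mathcal O[U](t)\|\le C(T-t)^{-1/2},\qquad\|\nabla U(t)\|\ge c(T-t)^{-1}.$$

In the absence of constraints, such a curve passes through every invisible mode of a simple, genuinely nonlinear eigenvalue. The solution satisfies (1.7) and breaks down, yet all its rescaled limits are constant.

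**Proof.** Reparametrize the curve so that $\lambda(w)=\lambda_0+w$. For small $\kappa>0$, solve
$$w_t+(\lambda_0+w)w_y=0,\qquad w(0,y)=-\kappa\sin y .$$
Then $U=R(w(t,\xi\cdot x))$ solves (1.1) for $t<T=1/\kappa$. On the characteristic issued from $y=\theta$,
$$w=-\kappa\sin\theta,\qquad w_y=\frac{-\kappa\cos\theta}{1-\kappa t\cos\theta}.$$
Taking $\theta=0$ gives the lower bound. The characteristic map is a homeomorphism of $[0,T]\times(\mathbf R/2\pi\mathbf Z)$, so $U$ is uniformly continuous.

Finally, $\mathcal O[U]=\beta(w)w_y$, where $\beta=(-\lambda Dg^0+\xi_aDg^a)R'$ vanishes at $w=0$. Hence
$$|\mathcal O[U]|\le\frac{C|\sin\theta|}{1-\kappa t\cos\theta}\le\frac{C}{\sqrt{1-\kappa^2t^2}}.\qquad\square$$

## 6. Proof of Theorem 1.4

### 6.1. The scalar and planar cases

Put $p=\partial_tu$, $q=\nabla u$ and $\pi=L_p(p,q)$. By (1.6) and the convexity of the sections of $\mathcal V$, the map $(p,q)\mapsto U=(\pi,q)$ is a diffeomorphism onto its image. With $H(\pi,q)=\pi\cdot p-L$, the equation (1.5) becomes
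$$\partial_t\pi=\partial_aH_{q_a},\qquad\partial_tq_a=\partial_aH_\pi,\qquad\partial_aq_b=\partial_bq_a .$$
The constraints are propagated, and $D^2H$ is a symmetrizer. Indeed, if dots denote variations,
$$D^2H[\dot U,\dot U]=L_{pp}[\dot p,\dot p]-L_{qq}[\dot q,\dot q]>0\qquad(\dot U\neq0).$$
We apply Theorem 1.3 with $\mathcal O[U]=\partial_tp$.

**Modes.** The last two equations show that a mode has $\dot q=z\otimes\xi$ and $\dot p=\tau z$, for some $z\ne0$ in $\mathbf R^N$. If it is invisible, then $\tau^2z=0$, so $\tau=0$ and $\dot p=0$. The first equation then reads $\xi_aL_{q_aq_b}\dot q_b=0$. Its scalar product with $z$ gives $L_{qq}[\dot q,\dot q]=0$, which contradicts (1.6).

**Bubbles.** Let $(p,q)$ correspond to a bubble. Then $p$ is independent of $t$, so $q(t)=q(0)+t\nabla p$. Since $q$ is bounded as $t\to-\infty$, $p$ is constant and $q=q(x)$. The first equation reduces to $\partial_a\big(L_{q_a}(p,q)\big)=0$. Differentiating in $x_b$ and using the constraints, we find
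$$\partial_a\big(L_{q_aq_c}\partial_cq_b\big)=0$$
in the weak sense. If $N=1$ or $d\le2$, Lemma 2.2 shows that each $q_b$ is constant. So there is no bubble, and part (a) follows.

### 6.2. A family of static solutions

Let $d\ge3$. For $\ell>0$ and $x\in\mathbf R^d$, write
$$r=\sqrt{\ell^2+|x|^2},\qquad \vartheta=(\vartheta_0,\dots,\vartheta_d)=\frac{(\ell,x)}r=(s,v)\in\mathbf S^d,$$
where $s\in\mathbf R$ and $v\in\mathbf R^d$. Consider the $d+1$ vector fields
$$X^\alpha(\ell,x)=\vartheta_\alpha\,x,\qquad\alpha=0,\dots,d .$$
Let $e_1,\dots,e_d$ be the standard basis of $\mathbf R^d$, let $e_0=0$, and put $\gamma^\alpha=e_\alpha-\vartheta_\alpha v=r\nabla\vartheta_\alpha$. Then
$$\nabla X^\alpha=F^\alpha(\vartheta):=\vartheta_\alpha I+v\otimes\gamma^\alpha,\qquad\partial_\ell X^\alpha=\Theta^\alpha(\vartheta):=(\delta_{\alpha0}-s\vartheta_\alpha)v. \tag{6.1}$$
These formulas define $F=(F^\alpha)$ and $\Theta=(\Theta^\alpha)$ on the whole sphere.

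On $(d+1)$-tuples of $d\times d$ matrices, define
$$\mathcal Q(F)=\sum_\alpha\Big((\operatorname{tr}F^\alpha)^2-\operatorname{tr}\big((F^\alpha)^2\big)\Big).$$
This is a null Lagrangian: $\operatorname{div}D\mathcal Q(\nabla X)=0$ for every smooth $X$, because $\nabla\operatorname{div}X^\alpha=\operatorname{div}\big((\nabla X^\alpha)^T\big)$.

**Lemma 6.1.** *The map $F$ is an embedding of $\mathbf S^d$. Along any unit speed curve on $\mathbf S^d$, we have $\mathcal Q(\dot F)\ge(d-1)(d-2)$.*

**Proof.** We have $\dot F^\alpha=\dot\vartheta_\alpha I+G^\alpha$, where
$$G^\alpha=\dot v\otimes\gamma^\alpha+v\otimes\dot\gamma^\alpha,\qquad\dot\gamma^\alpha=-\dot\vartheta_\alpha v-\vartheta_\alpha\dot v .$$
Expanding the traces gives
$$\mathcal Q(\dot F)=d(d-1)+2(d-1)\sum_\alpha\dot\vartheta_\alpha\operatorname{tr}G^\alpha+2\sum_\alpha\Big((\dot v\cdot\gamma^\alpha)(v\cdot\dot\gamma^\alpha)-(v\cdot\gamma^\alpha)(\dot v\cdot\dot\gamma^\alpha)\Big).$$
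From $|\vartheta|=|\dot\vartheta|=1$ and $\vartheta\cdot\dot\vartheta=0$, we get
$$\sum_\alpha\vartheta_\alpha\gamma^\alpha=0,\qquad\sum_\alpha\dot\vartheta_\alpha\gamma^\alpha=\dot v,\qquad\sum_\alpha\dot\vartheta_\alpha\dot\gamma^\alpha=-v,\qquad\sum_\alpha\gamma^\alpha\otimes\dot\gamma^\alpha=-\dot v\otimes v .$$
So the first sum in $\mathcal Q(\dot F)$ equals $|\dot v|^2-|v|^2=s^2-\dot s^2$. The second equals $(v\cdot\dot v)^2-|v|^2|\dot v|^2=s^2+\dot s^2-1$. Since $\dot s^2\le1$,
$$\mathcal Q(\dot F)=d(d-1)-2+2ds^2-2(d-2)\dot s^2\ge(d-1)(d-2).$$
In particular $F$ is an immersion. It is injective, because $\operatorname{tr}F^0=s(d-1+s^2)$ determines $s$, and then $\operatorname{tr}F^a=(d+s^2)v_a$ determines $v$. $\square$

Let $\mathcal N=F(\mathbf S^d)$. Near this compact submanifold, define
$$W(q)=\mathcal Q(q)+\Lambda\operatorname{dist}(q,\mathcal N)^2 .$$
At a point of $\mathcal N$, we have $D^2W[\dot q,\dot q]=2\mathcal Q(\dot q)+2\Lambda|\dot q^\perp|^2$, where $\dot q^\perp$ is the normal component. By Lemma 6.1, $\mathcal Q$ is uniformly positive on the tangent spaces. So $D^2W>0$ on $\mathcal N$ if $\Lambda$ is large.

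Fix such a $\Lambda$, and a tubular neighborhood $\Omega$ of $\mathcal N$ on whose closure $D^2W>0$ and the nearest point projection is smooth. Let $\Pi:\overline\Omega\to\mathbf S^d$ be this projection followed by $F^{-1}$. Since $DW=D\mathcal Q$ on $\mathcal N$, for every $\ell>0$ we have
$$\operatorname{div}DW\big(\nabla X(\ell,\cdot)\big)=0,\qquad\Pi(\nabla X)=\vartheta. \tag{6.2}$$

### 6.3. The blow-up solution

We now let the scale $\ell$ shrink to zero, and use two more components to encode its speed. For $-1\le t<0$ and a small constant $0<\kappa<1$, set
$$\ell(t)=\kappa\int_t^0\sin^2\theta\,d\theta,\qquad w=\sin t\,(\cos x_1,\sin x_1),\qquad u=\big(X(\ell(t),x),\,w\big).$$
Then $u$ has $d(d+1)+2$ components. Moreover,
$$\partial_t^2w=\Delta w,\qquad\ell'=-\kappa\sin^2t=-\kappa|\nabla w|^2 .$$

Split $p=(p_X,p_w)$ and $q=(q_X,q_w)$ accordingly. On the set $\mathcal V=\{|p|<2,\ q_X\in\Omega,\ |q_w|<2\}$, define
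$$L=\tfrac12\big|p_X+\kappa|q_w|^2\,\Theta(\Pi(q_X))\big|^2-W(q_X)+\tfrac12|p_w|^2-\tfrac12|q_w|^2. \tag{6.3}$$
Here $L_{pp}=I$ and $L_{qq}=-\operatorname{diag}(D^2W,I)+O(\kappa)$. So (1.6) holds when $\kappa$ is small.

Along $u$ we have $|p|\le\sqrt2$, $q_X\in\mathcal N$ and $|q_w|\le1$. Hence $(\partial_tu,\nabla u)$ stays in a compact subset of $\mathcal V$. Its derivatives are bounded as long as $\ell$ is bounded below.

By (6.1) and (6.2), the expression inside the first square in (6.3) vanishes along $u$. That term therefore contributes nothing to $L_p$ or $L_q$. The system (1.5) reduces to $\operatorname{div}DW(\nabla X)=0$ and $\partial_t^2w=\Delta w$, and both equations hold.

It remains to check the rates. We have $\ell\asymp|t|^3$, $|\ell'|\le t^2$, $|\ell''|\le2|t|$ and $|\partial_\ell\vartheta|\le1/r\le1/\ell$. Consequently
$$\|\partial_t^2u\|\le C|\ell''|+C\frac{(\ell')^2}{\ell}+|\sin t|\le C|t| .$$
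On the other hand, $\nabla X$ takes the two distinct fixed values $F(1,0)$ at $x=0$ and $F\big((1,e_1)/\sqrt2\big)$ at $x=\ell e_1$. So $\|\nabla^2u\|\ge c/\ell\ge c|t|^{-3}$. This proves part (b). $\square$

## 7. Proof of Corollary 1.5

**(i)** Take $\mathcal O[U]=\partial_tU$. Every mode is visible, since $\tau r\ne0$. By hypothesis, $U(t)$ converges in $L^\infty$ as $t\to T$. So the functions $U(t,\cdot)$ have a common modulus of continuity, and Theorem 1.3 applies.

**(ii)** The system, posed in $\mathbf R^3$, is
$$\partial_t\mathbf D=\operatorname{curl}\mathbf H,\qquad\partial_t\mathbf B=-\operatorname{curl}\mathbf E,\qquad\operatorname{div}\mathbf D=\operatorname{div}\mathbf B=0. \tag{7.1}$$
Here $\mathbf E=DW_1(\mathbf D)$ and $\mathbf H=DW_2(\mathbf B)$, where $W_1,W_2$ are smooth with positive definite Hessians. These Hessians form a symmetrizer.

For an invisible mode, $\dot{\mathbf E}$ is parallel to $\xi$, while $\dot{\mathbf D}\perp\xi$. So $D^2W_1[\dot{\mathbf D},\dot{\mathbf D}]=0$ and $\dot{\mathbf D}=0$. Then $\xi\times\dot{\mathbf H}=0$, and the same argument gives $\dot{\mathbf B}=0$. Hence every mode is visible.

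For a bubble, $\mathbf B$ is independent of $t$, so $\mathbf D(t)=\mathbf D(0)+t\operatorname{curl}\mathbf H$. Boundedness forces $\operatorname{curl}\mathbf H=0$. Differentiating the constraints, and using that both fields are curl-free, we get
$$\operatorname{div}\big((D^2W_1)^{-1}\nabla\mathbf E_b\big)=0,\qquad\operatorname{div}\big((D^2W_2)^{-1}\nabla\mathbf H_b\big)=0 .$$
By Lemma 2.2 with $N=1$, the fields are constant. So there is no bubble.

**(iii)** Let $\rho>0$ be the density, $v$ the velocity, $S$ the specific entropy, and $P(\rho,S)$ a smooth pressure law with $\partial_\rho P>0$. The system, posed in $\mathbf R^3$, is
$$\begin{aligned}&\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad\partial_t(\rho S)+\operatorname{div}(\rho Sv)=0,\\&\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v-\mathbf B\otimes\mathbf B)+\nabla\big(P+\tfrac12|\mathbf B|^2\big)=0,\\&\partial_t\mathbf B=\operatorname{curl}(v\times\mathbf B),\qquad\operatorname{div}\mathbf B=0.\end{aligned} \tag{7.2}$$
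It becomes symmetrizable after adding multiples of $\operatorname{div}\mathbf B$ [11]. The modified system propagates the constraint, since it implies $\partial_t\operatorname{div}\mathbf B+\operatorname{div}(v\operatorname{div}\mathbf B)=0$. We take
$$\mathcal O=(\operatorname{div}v,\ \operatorname{curl}v,\ \operatorname{curl}\mathbf B,\ \nabla S).$$

An invisible mode has $\dot v=0$, $\dot{\mathbf B}=0$ and $\dot S=0$. The momentum equation then gives $\dot\rho=0$. Hence every mode is visible.

For a bubble, $v$ and $\mathbf B$ are bounded and harmonic in $x$. So $v$, $\mathbf B$ and $S$ are independent of $x$, and the momentum equation becomes $\nabla P=-\rho\,v'(t)$. If $v'(t)\neq0$, then $P$ is unbounded along a line parallel to $v'(t)$, since $\rho$ is bounded below. Hence $\nabla P=0$. The whole state is then independent of $x$, and therefore constant. So there is no bubble, and Theorem 1.3 applies. $\square$
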